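\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, urlcolor=blue, citecolor=blue, linkcolor=blue]{hyperref}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ld}{\underline{\mathbf{d}}}
\newcommand{\ud}{\overline{\mathbf{d}}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\lprec}{\mathrel{\underline{\prec}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Distance Domains: Epigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, from the definitions, of Bice's formal ball duality for distance domains, which unifies the Kostanek-Waszkiewicz and Romaguera-Valero theorems. Once ideals of formal balls are viewed as epigraphs, completeness and continuity become the two inclusions between a single pair of sets of functions, and the duality comes down to cancelling an additive constant. The same description also yields the dual characterisation of distance domains by way-below distances.
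\end{abstract}

\maketitle

\section*{Motivation}

Formal balls, introduced in \cite{WS81}, turn metric questions into order theoretic ones. Romaguera and Valero \cite{RV10} used them to characterise Smyth complete quasimetric spaces, and Kostanek and Waszkiewicz \cite{KW11} did the same for continuous Yoneda complete spaces (see also \cite{GL13} and the refinement in \cite{GLN17}). Bice brought these results together in \cite[Theorem 5.7]{Bice19}. His theorem concerns an arbitrary function $\bd$ obeying the triangle inequality. It says that $\bd$ defines a domain precisely when the strict order on its formal balls defines a classical domain whose underlying preorder also comes from a distance.

The proof in \cite{Bice19}, the only one we know at this level of generality, draws on a good deal of theory. Continuity is transferred by means of an interpolation criterion \cite[Theorem 2.2]{Bice19}, obtained by building a pre-Cauchy net with three parameters and extracting a Cauchy subnet. Radii are controlled by shifting suprema, which exist by a second duality \cite[Theorem 3.7]{Bice19}, itself based on a second interpolation criterion \cite[Theorem 2.3]{Bice19}. Further results on strict orders and maxima are imported from \cite{Bice17}. Our purpose is to show that all of this can be avoided. One description of the ideals of formal balls is enough.

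That description has a history. Representing points by their distance functions goes back to Lawvere \cite{Law73} and is the basis of the completion in \cite{BBR98}. Rutten \cite{Rut98} treated formal balls in the same way. For hemimetrics, Vickers \cite{Vic05} established the correspondence between Cauchy filters of formal balls, flat modules and Cauchy nets. Yu and Zhang \cite[\S3]{YZ23} also relate formal balls to functions, and characterise Smyth completeness by the representability of ideals. For general distances, the passages from nets to ideals and back appear in Bice's first proof of the completeness half of \cite[Theorem 5.6]{Bice19}. What we add is the observation that this correspondence, with its additive constant retained, settles continuity and the behaviour of the radii as well.

\section*{Outline}

The definitions are collected in \S\ref{Pre}. In \S\ref{FB} we identify the ideals of formal balls in Proposition \ref{ideals}, transfer completeness and continuity in Theorem \ref{transfer}, and deduce the duality, exactly as stated in \cite{Bice19}, in Theorem \ref{main}. No outside results are used in these two sections.

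The main proof ends there. In \S\ref{WB} we apply Proposition \ref{ideals} again to obtain the dual characterisation \cite[Theorem 3.4]{Bice19}, and then recover the familiar forms of the Kostanek-Waszkiewicz and Romaguera-Valero theorems.

\section{Preliminaries}\label{Pre}

Our terminology follows \cite{Bice19}. A \emph{distance} on $X$ is a function $\bd:X\times X\to[0,\infty]$, written in infix form, such that $x\bd z\leq x\bd y+y\bd z$. It is a \emph{hemimetric} if $x\bd x=0$ for all $x$, and a \emph{quasimetric} if, in addition, $x\bd y=y\bd x=0$ implies $x=y$.
\begin{center}
\textbf{Throughout, $\bd$ and $\be$ denote distances on $X$.}
\end{center}
We write $\bd y$ for the function $x\mapsto x\bd y$. Inequalities and limits of functions are pointwise. We call $X$ \emph{$\bd$-initial} if $\inf_{x\in X}x\bd y=0$ for every $y\in X$.

With $r_+=\max(r,0)$ and $\infty-\infty=0$, the \emph{upper} and \emph{lower hemimetrics} are
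\[x\ud y=\sup_{z\in X}(x\bd z-y\bd z)_+\qquad\text{and}\qquad y\ld z=\sup_{x\in X}(x\bd z-x\bd y)_+.\]
Unwinding the suprema gives, for $c\in[0,\infty]$,
\begin{align}
\label{lower}y\ld z\leq c\qquad&\Leftrightarrow\qquad\bd z\leq\bd y+c.\\
\label{strat}\ud\leq\ld\qquad&\Leftrightarrow\qquad\forall x,y,z\in X\ (x\bd z\leq x\ld y+y\bd z).
\end{align}

Let $\prec$ be a transitive relation on a set $Z$, not necessarily reflexive. Put
\[\dn q=\{p\in Z:p\prec q\},\qquad\dn D=\bigcup_{q\in D}\dn q,\qquad p\lprec q\ \Leftrightarrow\ \dn p\subseteq\dn q.\]
A set $D\subseteq Z$ is \emph{directed} if each finite $F\subseteq D$, including $\emptyset$, lies in $\dn q$ for some $q\in D$. In particular, $D\subseteq\dn D$. An \emph{ideal} is a directed set $I$ with $\dn I\subseteq I$ or, equivalently, a set of the form $\dn D$ with $D$ directed. A \emph{maximum} of $D$ is a point $q$ with $D\subseteq\dn q\subseteq\dn D$. For directed $D$ this just says $\dn q=\dn D$.

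\begin{dfn}
We call $Z$
\begin{enumerate}
\item \emph{$\prec$-$\max$-complete} if every directed subset has a maximum, i.e.\ if every ideal has the form $\dn q$.
\item \emph{$\prec$-$\max$-continuous} if every point is a maximum of a directed subset, i.e.\ if every $\dn q$ is an ideal.
\item a \emph{$\prec$-$\max$-domain} if it is both and, for all $p,q,q'\in Z$,
\begin{equation}\label{ordstrat}
p\lprec q\prec q'\qquad\Rightarrow\qquad p\prec q'.
\end{equation}
\end{enumerate}
\end{dfn}

Here \eqref{ordstrat} is \eqref{strat} for the distance which is $0$ on $\prec$ and $\infty$ elsewhere.

As in \cite{Bice19}, nets are indexed by directed sets in the above sense, so the index relation may fail to be reflexive. A net $(x_\lambda)$ is \emph{$\bd$-Cauchy} if $\lim_\gamma\sup_{\gamma\prec\lambda}x_\gamma\bd x_\lambda=0$. It converges to $x$ in the \emph{Smyth topology} $\bd^\bullet_\circ$ when $\bd x_\lambda\to\bd x$.

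\begin{dfn}
We call $X$
\begin{enumerate}
\item \emph{$\bd^\bullet_\circ$-complete} if every $\bd$-Cauchy net has a Smyth limit.
\item \emph{$\bd^\bullet_\circ$-continuous} if every point is a Smyth limit of a $\bd$-Cauchy net.
\item a \emph{$\bd^\bullet_\circ$-domain} if it is both and $\ud\leq\ld$.
\end{enumerate}
\end{dfn}

We need one standard fact about Cauchy nets.

\begin{prp}\label{limits}
If $(x_\lambda)$ is $\bd$-Cauchy then $f=\lim\bd x_\lambda$ exists and $f(x_\lambda)\to0$.
\end{prp}

\begin{proof}
Let $\epsilon_\gamma=\sup_{\gamma\prec\lambda}x_\gamma\bd x_\lambda$, so $\epsilon_\gamma\to0$. By the triangle inequality, $\limsup_\lambda\bd x_\lambda\leq\bd x_\gamma+\epsilon_\gamma$. Taking $\liminf_\gamma$ shows that $f$ exists, and $f(x_\gamma)\leq\epsilon_\gamma$.
\end{proof}

\section{Formal Balls}\label{FB}

The set of \emph{formal balls} is $X_+=X\times[0,\infty)$, with $(x,r)\bd_+(y,s)=(x\bd y-r+s)_+$. We write $p\leq^{\bd_+}q$ when $p\bd_+q=0$, so
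\[(x,r)\leq^{\bd_+}(y,s)\qquad\Leftrightarrow\qquad x\bd y+s\leq r.\]
Taking $s=0$ shows that $\leq^{\bd_+}$ determines $\bd$. The \emph{strict order} $p<^{\bd_+}q$ is defined in \cite{Bice19} to mean that, for some $\epsilon>0$, every $q'$ with $q\,\underline{\bd_+}\,q'<\epsilon$ satisfies $p\leq^{\bd_+}q'$. We first check that this is always the expected relation.

\begin{prp}\label{strict}
$(x,r)<^{\bd_+}(y,s)$ iff $x\bd y+s<r$.
\end{prp}

\begin{proof}
We have $(y,s)\underline{\bd_+}(y,s+\delta)\leq\delta$, so the left side gives $x\bd y+s+\delta\leq r$ for small $\delta>0$. Conversely, suppose $u=x\bd y+s<r$. As $(x,u)\bd_+(y,s)=0$,
\[x\bd z-u+t\leq(x,u)\bd_+(z,t)\leq(y,s)\underline{\bd_+}(z,t),\]
for all $(z,t)\in X_+$. Thus we can take $\epsilon=r-u$.
\end{proof}

From here on, $\prec$ on $X_+$ stands for $<^{\bd_+}$, which is transitive by the triangle inequality. The strict \emph{epigraph} of $f:X\to[0,\infty]$ is
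\[E(f)=\{(x,r)\in X_+:f(x)<r\}.\]
Then
\begin{equation}\label{epi}
\dn(y,s)=E(\bd y+s)\qquad\text{and}\qquad E(f)\subseteq E(g)\ \Leftrightarrow\ g\leq f.
\end{equation}
Consider the functions arising from points and from limits,
\[P=\{\bd x:x\in X\}\qquad\text{and}\qquad L=\{\lim\bd x_\lambda:(x_\lambda)\text{ is $\bd$-Cauchy}\}.\]
For any $A\subseteq[0,\infty]^X$, let $A_+=\{f+a:f\in A,\ a\in[0,\infty)\}$. By \eqref{epi}, the sets $\dn q$ are the epigraphs of the functions in $P_+$. Ideals have a matching description.

\begin{prp}\label{ideals}
The ideals of $X_+$ are precisely the epigraphs of functions in $L_+$.
\end{prp}

\begin{proof}
Regard an ideal $I$ as a net indexed by itself, writing $p=(x_p,r_p)$. If $p\prec q$ then $x_p\bd x_q+r_q<r_p$. So the radii decrease to some $a$ and $\sup_{p\prec q}x_p\bd x_q\leq r_p-a\to0$, whence $f=\lim\bd x_p\in L$. The functions $\bd x_p+r_p$ also decrease, by the triangle inequality, so their limit $f+a$ is their infimum. Therefore
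\[I=\dn I=\bigcup_{p\in I}E(\bd x_p+r_p)=E(f+a).\]

Conversely, let $I=E(f+a)$, where $f=\lim\bd x_\lambda$ and $(x_\lambda)$ is $\bd$-Cauchy. The triangle inequality gives $f(x)\leq x\bd y+f(y)$, so $\dn I\subseteq I$. Given finite $F\subseteq I$, pick $t>a$ with $f(x)+t<r$ for all $(x,r)\in F$. For large $\lambda$ we have $F\subseteq\dn(x_\lambda,t)$, as $\bd x_\lambda\to f$, and $(x_\lambda,t)\in I$, as $f(x_\lambda)\to0$. So $I$ is directed.
\end{proof}

The next result is \cite[Theorem 5.6]{Bice19}, without the hypothesis $\underline{\bd_+}=\ld_+$ imposed there on the first equivalence.

\begin{thm}\label{transfer}
\begin{align*}
X\text{ is $\bd^\bullet_\circ$-complete}\quad&\Leftrightarrow\quad X_+\text{ is $\prec$-$\max$-complete}.\\
X\text{ is $\bd^\bullet_\circ$-continuous}\quad&\Leftrightarrow\quad X_+\text{ is $\prec$-$\max$-continuous and $X$ is $\bd$-initial}.
\end{align*}
\end{thm}

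\begin{proof}
By \eqref{epi} and Proposition \ref{ideals}, the two assertions read
\begin{align*}
L\subseteq P\quad&\Leftrightarrow\quad L_+\subseteq P_+.\\
P\subseteq L\quad&\Leftrightarrow\quad P_+\subseteq L_+\text{ and every function in $P$ has infimum }0.
\end{align*}
Every function in $L$ has infimum $0$, by Proposition \ref{limits}. Both implications $\Rightarrow$ are now immediate. For both converses, note that if $f=g+a$ has infimum $0$, where $g\geq0$ and $a\geq0$, then $a=0$ and $f=g$.
\end{proof}

We can now prove the duality \cite[Theorem 5.7]{Bice19}.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item\label{m1} $X$ is a $\bd^\bullet_\circ$-domain with $\be=\ld$.
\item\label{m2} $X_+$ is a $<^{\bd_+}$-$\max$-domain with ${\leq^{\be_+}}=\underline{<^{\bd_+}}$.
\end{enumerate}
\end{thm}

\begin{proof}
Either condition implies $P\subseteq L$. For \eqref{m1} this is just continuity. Under \eqref{m2}, continuity gives $P\subseteq L_+$, while completeness gives $L\subseteq P$, by Theorem \ref{transfer}. So for each $x\in X$ we can write $\bd x=\bd z+a$ with $\bd z\in L$. Then $\dn(x,0)=\dn(z,a)$ and hence $(x,0)\leq^{\be_+}(z,a)$, i.e.\ $x\be z+a\leq0$. Thus $a=0$ and $\bd x\in L$.

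We may therefore assume that $X$ is $\bd$-initial. By Theorem \ref{transfer}, the completeness and continuity requirements in \eqref{m1} and \eqref{m2} then agree. Moreover,
\[(y,s)\lprec(z,t)\qquad\Leftrightarrow\qquad\bd z+t\leq\bd y+s\qquad\Leftrightarrow\qquad y\ld z+t\leq s.\]
The first equivalence is \eqref{epi}. For the second, both inequalities force $t\leq s$, since $\bd y$ has infimum $0$, and then \eqref{lower} applies with $c=s-t$. So $\lprec$ is $\leq^{\ld_+}$, which equals $\leq^{\be_+}$ iff $\be=\ld$.

Finally, it follows that there is an $s$ with $(x,r)\lprec(y,s)\prec(z,t)$ precisely when $x\ld y+y\bd z+t<r$. Thus \eqref{ordstrat} says that, for all $x,y,z\in X$ and $r,t\in[0,\infty)$,
\[x\ld y+y\bd z+t<r\qquad\Rightarrow\qquad x\bd z+t<r.\]
By \eqref{strat}, this is equivalent to $\ud\leq\ld$.
\end{proof}

\section{Way-Below Distances}\label{WB}

A net $(z_\lambda)$ converges to $z$ in the \emph{Yoneda topology} $\be^\circ_\circ$ when $c\be z\leq\liminf c\be z_\lambda$ and $z\be c\leq\liminf z_\lambda\be c$ for all $c\in X$. For an $\be$-Cauchy net this amounts to
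\begin{equation}\label{Yoneda}
z_\lambda\be z\to0\qquad\text{and}\qquad\forall c\in X\ (z\be c\leq\liminf z_\lambda\be c).
\end{equation}
Indeed, $\be z\leq\lim\be z_\lambda$ implies $z_\lambda\be z\to0$ by Proposition \ref{limits}, and the converse holds by the triangle inequality. The \emph{way-below distance} $\bw={}^\circ_\circ\be$ is the least function $X\times X\to[0,\infty]$ satisfying
\begin{equation}\label{way}
\lim x\be z_\lambda\leq x\bw y+y\be z
\end{equation}
whenever $z$ is a Yoneda limit of an $\be$-Cauchy net $(z_\lambda)$.

In the following result, \cite[Theorem 3.4]{Bice19}, the first implication is essentially Bice's argument. In the second, Proposition \ref{ideals} takes the place of his interpolation criterion.

\begin{thm}\label{dual}
If $\be$ is a hemimetric, the following are equivalent.
\begin{enumerate}
\item\label{d1} Every $\be$-Cauchy net has a Yoneda limit, every point is a Yoneda limit of a $\bd$-Cauchy net, and $\bd=\bw$.
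\item\label{d2} $X$ is a $\bd^\bullet_\circ$-domain with $\be=\ld$.
\end{enumerate}
\end{thm}

\begin{proof}
Either condition implies that, for all $v,x,y\in X$,
\begin{equation}\label{module}
x\be y\leq x\bd y,\qquad x\bd y\leq x\bd v+v\be y,\qquad x\bd y\leq x\be v+v\bd y.
\end{equation}
Under \eqref{d2}, these come from \eqref{lower} and \eqref{strat}. Under \eqref{d1}, the first is \eqref{way} for the constant net at $y$. The others follow from the minimality of $\bw$, since the triangle inequality for $\be$ lets us substitute either right side for $x\bw y$ in \eqref{way}.

By \eqref{module}, any $\bd$-Cauchy net $(x_\lambda)$ is $\be$-Cauchy, and $f=\lim\bd x_\lambda$ satisfies $f\leq\be x_\lambda+f(x_\lambda)$. As $f(x_\lambda)\to0$ and $\be\leq\bd$,
\begin{equation}\label{same}
\lim\bd x_\lambda=\lim\be x_\lambda.
\end{equation}

\begin{itemize}
\item[\eqref{d1}$\Rightarrow$\eqref{d2}] If $x$ is a Yoneda limit of a $\bd$-Cauchy net $(x_\lambda)$ then, by \eqref{Yoneda}--\eqref{same},
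\[\bd x\leq\lim(\bd x_\lambda+x_\lambda\be x)=\lim\bd x_\lambda=\lim\be x_\lambda\leq\bd x.\]
So $x$ is a Smyth limit, and $X$ is $\bd^\bullet_\circ$-complete and $\bd^\bullet_\circ$-continuous. Also $x_\lambda\bd x\to0$, by Proposition \ref{limits}, so
\[x\be y\leq\liminf x_\lambda\bd y\leq\lim(x_\lambda\bd x+x\ld y)=x\ld y.\]
As every $x$ is such a limit, $\be\leq\ld$. The last two parts of \eqref{module} give $\ld\leq\be$ and then $\ud\leq\ld$.

\item[\eqref{d2}$\Rightarrow$\eqref{d1}] Let $(z_\lambda)$ be $\be$-Cauchy and put $\epsilon_\gamma=\sup_{\gamma\prec\lambda}z_\gamma\be z_\lambda$, which is finite after passing to a tail. As in Proposition \ref{limits}, now using \eqref{lower}, $f=\lim\bd z_\lambda$ exists and $f\leq\bd z_\gamma+\epsilon_\gamma$. Since $P=L$, it follows that $f$ has infimum $0$ and that each $E(\bd z_\gamma+\epsilon_\gamma)$ is an ideal contained in $E(f)$. Every finite subset of $E(f)$ lies in one of these ideals, so $E(f)$ is an ideal too. Thus $f\in L_+$ and hence $f\in L=P$, i.e.\ $(z_\lambda)$ has a Smyth limit.

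Let $z$ be any such limit. Then $\bd z\leq\bd z_\lambda+\epsilon_\lambda$, while $\bd c\leq\bd z_\lambda+z_\lambda\be c$ yields $\bd c\leq\bd z+\liminf z_\lambda\be c$. By \eqref{lower}, these give \eqref{Yoneda}, so $z$ is a Yoneda limit. This proves the first two parts of \eqref{d1}.

Any other Yoneda limit $z'$ satisfies $z'\be z=0$, by \eqref{Yoneda}, so
\[\lim x\be z_\lambda\leq x\bd z\leq x\bd y+y\be z\leq x\bd y+y\be z'.\]
Thus $\bw\leq\bd$. Conversely, any $y$ is a Smyth limit, and hence a Yoneda limit, of a $\bd$-Cauchy net $(y_\lambda)$. By \eqref{same} and \eqref{way}, $x\bd y=\lim x\be y_\lambda\leq x\bw y$.\qedhere
\end{itemize}
\end{proof}

\begin{rmk}
In \cite[Theorem 3.4]{Bice19}, $\be$ is only assumed to be a distance. It is automatically a hemimetric in \eqref{d2}, but this has to be required in \eqref{d1}. For example, if $x\be y=y$ on $\{0,1\}$ then $\be$-Cauchy nets are eventually $0$, so $\bw=0$. Thus \eqref{d1} holds with $\bd=0$, although $\be\neq\ld$.
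\end{rmk}

Lastly, we translate back to posets, using the usual round ideal representation of continuous dcpos.

\begin{cor}
If $\be$ is a quasimetric, the conditions in Theorem \ref{dual} hold iff $(X_+,\leq^{\be_+})$ is a continuous dcpo whose way-below relation $\ll$ is $<^{\bd_+}$.
\end{cor}

\begin{proof}
Write $\leq$ for $\leq^{\be_+}$. It suffices to compare the last condition with Theorem \ref{main} \eqref{m2}. If the latter holds, $q\mapsto\dn q$ is an order isomorphism onto the set of ideals, which is closed under directed unions. So every $\leq$-directed $D$ has a supremum, with $\dn\sup D=\dn D$. As $\prec$ is contained in $\leq$, it follows that $\dn q$ is $\leq$-directed with supremum $q$, and that $p\prec q$ implies $p\ll q$. If $p\ll q$ then $p\leq q'\prec q$ for some $q'$, so $p\prec q$ by \eqref{ordstrat}.

Conversely, suppose $X_+$ is a continuous dcpo with ${\ll}={\prec}$. Then $q=\sup\dn q$, which gives ${\leq}={\lprec}$ and hence \eqref{ordstrat}. Every ideal $I$ equals $\dn\sup I$, by the definition of $\ll$. Every $\dn q$ is an ideal, because in a continuous dcpo $p\ll q$ implies $p\ll q'\ll q$ for some $q'$ \cite[Theorem I-1.9]{GHK03}.
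\end{proof}

Read with Theorem \ref{dual} \eqref{d1}, this is the quasimetric form of the Kostanek-Waszkiewicz theorem \cite[Theorem 9.1]{KW11}. When $\bd=\be$, condition \eqref{d2} is just Smyth completeness, and we obtain the Romaguera-Valero theorem \cite[Theorem 3.2]{RV10}.

\end{document}
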